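# Self-Reduction Time of a Microtubule with and without Entanglement

Claude

*Autonomous unpublished manuscript*

## Abstract

In the microtubule model of Hiramatsu, Matsui and Sakakibara, a cluster of at least $N$ superposed tubulins reduces to a classical state. Simulations with a factorized wave function suggested that the mean interval $\tau_N$ between reductions grows exponentially with $N$ when the hopping amplitude $k$ is small. We prove two results that hold for every $k$, every initial state, and white noise of arbitrarily small fixed strength. For the factorized wave function, $\tau_N=\exp[cN+o(N)]$ over a range of tube lengths, where $c$ is a percolation exponent fixed by the reset zone alone. For the exact Schrödinger equation, $\tau_N$ is at most linear in the number of tubulins, uniformly in $N$. Entanglement therefore removes the exponential law. Without noise, we prove that the law fails as a long-time statement at both large and very small $k$, although it survives as a lower bound on the first reduction time of the factorized model.

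## I. Introduction

Whether quantum effects matter for the brain is largely a question of time scales. Hameroff and Penrose [1] proposed that superpositions of tubulins, the units of a microtubule, collapse by themselves, and that the interval between collapses is a moment of consciousness, about $10^{-2}$ to $10^{-1}$ sec. The ensuing debate between Tegmark [2] and Hagan et al. [3] concerned the competing decoherence time.

Hiramatsu, Matsui and Sakakibara (HMS) [4] studied the interval itself. They quantized the model of Rasmussen et al. [5], added a rule of self-reductions, and simulated it with a factorized variational state. They found a power law for $\tau_N$ at large $k$ and $\tau_N\sim e^{c'N}$ at small $k$. Extrapolating the second fit, they concluded that $N\gtrsim1000$ gives $\tau_N\gtrsim10^{-1}$ sec. They also proposed a link with percolation, assuming independent tubulins and independent trials. We know of no later analysis of this quantity.

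This leaves open whether the exponential law is true, what fixes its exponent, and whether it survives entanglement. In this paper we answer these questions in the presence of arbitrarily weak noise, an extension which HMS left for future work. The main results are Eqs. (3.5) and (3.6) for the variational evolution and Eq. (3.10) for the exact one.

The proof of Eq. (3.10) draws on the theory of random quantum evolutions. Banchi et al. [6] showed that controllable, randomly driven systems approach the Haar distribution. Onorati et al. [7] bounded the rate when the local interactions themselves fluctuate. Here the interactions are fixed, the noise acts on single sites, and we obtain a rate independent of the system size. We use the hypocoercivity method of Dolbeault, Mouhot and Schmeiser [8], brought to Lindblad equations by Fang, Lu and Tong [9], together with the known gap of random circuits on a chain [10].

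Section II defines the model. Section III treats the isolated microtubule at large and small $k$, then the two evolutions with noise, and ends with estimates in physical units. Section IV gives our conclusions.

## II. Model

### A. Hamiltonian

We set $\hbar=1$ and label the $V=13L$ tubulins ($L\ge2$) by $i=1,\dots,V$ in order of height. Neighbors then have labels differing by 5, 8 or 13. With Pauli matrices $X_i,Y_i,Z_i$ for the two electron positions, the Hamiltonian of Ref. [4] is

$$H=-k\sum_iX_i-\sum_{\langle i,j\rangle}K_{|i-j|}Z_iZ_j-\sum_ig_iZ_i. \tag{2.1}$$

Here $(K_{13},K_8,K_5)=(0.0208,\,0.00228,\,-0.0070)V_0$ and $1/V_0=4.571\times10^{-16}\epsilon$ sec, where $\epsilon$ is the dielectric constant.

The field $g_i$ vanishes except at the open ends. There a missing neighbor of type 13, 8 or 5 leaves a Coulomb field of size $0.0417V_0$, $0.0247V_0$ or $0.0204V_0$. These values, like the $K$'s, follow from axial offsets of 8, 4.9 and 3.1 nm, a column spacing of 5 nm, and 4 nm between the electron positions. Thus

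$$|g_i|+\sum_{j\ {\rm NN\ to}\ i}|K_{|i-j|}|\le h\equiv0.117V_0,\qquad |K_{|i-j|}|\ge K_0\equiv0.00227V_0. \tag{2.2}$$

We use three properties of the lattice.

- (a) No bond jumps over 13 consecutive labels.
- (b) Two sites have at most two common neighbors.
- (c) There is a path visiting every site once. Indeed, each block of 13 consecutive labels is a cycle with steps $+5$ and $-8$, and a step $+13$ leads to the next block.

### B. Time evolution

We represent the environment by classical random fields, in the spirit of Haken and Strobl [11]:

$$H(t)=H+\sqrt{\gamma/2}\,\sum_i\left(\xi_i^xX_i+\xi_i^yY_i+\xi_i^zZ_i\right). \tag{2.3}$$

The $\xi$'s are independent unit white noises in the Stratonovich sense. A single tubulin has decoherence time $1/(2\gamma)$, and $\gamma=0$ is the model of Ref. [4]. For each realization of the noise the state $|\psi\rangle$ remains pure. We write $(x_i,y_i,z_i)$ for the expectations of $(X_i,Y_i,Z_i)$ in this state, and $\mathbb E$ for the average over realizations.

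In the *exact evolution*, $|\psi\rangle$ obeys the Schrödinger equation. In the *variational evolution*, $|\psi\rangle$ is a product state and each $(x_i,y_i,z_i)$ is a unit vector. At $\gamma=0$ the equations of HMS read

$$\dot x_i=2h_iy_i,\qquad \dot y_i=2kz_i-2h_ix_i,\qquad \dot z_i=-2ky_i, \tag{2.4}$$

with $h_i=g_i+\sum_jK_{|i-j|}z_j$. The noise adds $\gamma$ times the Laplacian of $(S^2)^V$ to the generator. Since $h_i$ does not depend on spin $i$, the flow (2.4) is divergence free. The uniform probability measure $\mu$ on $(S^2)^V$ is therefore invariant.

### C. Rule of self-reductions

A tubulin is *active* if the probability $(1+z_i)/2$ of its upper position lies in the reset zone $[P_0,1-P_0]$, where $0<P_0<1/2$. Equivalently,

$$|z_i|\le p\equiv1-2P_0. \tag{2.5}$$

We use this criterion for both evolutions. When a connected cluster of at least $N$ active tubulins appears ($N\le V$), each of its members is reduced to $z_i=\pm1$. The signs follow the Born rule in the local reduction (LR) and are all equal in the global reduction (GR). Only Eq. (3.3) depends on this choice.

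If $M_N(t)$ counts the reductions up to time $t$, then

$$\tau_N=\lim_{t\to\infty}t/M_N(t). \tag{2.6}$$

Our bounds hold with probability one for both the upper and the lower limit. We call the evolution with reductions switched off the *free* evolution.

The strong law of large numbers gives the following criterion. If from every state a reduction occurs within time $T$ with probability at least $1/2$, then

$$\tau_N\le2T. \tag{2.7}$$

### D. Percolation probability

Let $\mathcal R$ be the set of product states containing an active cluster of size at least $N$, and put $p_N=\mu(\mathcal R)$. Under $\mu$ the $z_i$ are independent and uniform on $[-1,1]$. Hence $p_N$ is a probability in ordinary site percolation of density $p$. Comparing the weights of each configuration gives

$$p_N(p')\le(p'/p)^V\,p_N(p)\qquad(p'\ge p). \tag{2.8}$$

Its decay follows from a standard concatenation argument [12]. Consider the probability that there is a connected set of exactly $n$ active sites with lowest label 1 and highest label $\ell$. Let $a_n$ be its maximum over $\ell$, where necessarily $n\le\ell\le13n$. Joining two such sets end to end by one bond gives $a_{n+n'}\ge a_na_{n'}$. By Fekete's lemma,

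$$c\equiv-\lim_{n\to\infty}\frac1n\ln a_n \tag{2.9}$$

exists, and $a_n\le e^{-cn}$. By property (a), $a_n\le[1-(1-p)^{13}]^{\lfloor n/13\rfloor}$, while $a_n\ge p^n$. So $0<c<\infty$.

Summing over the lowest and highest labels, we have

$$p_N\le13NVe^{-cN},\qquad\text{and}\quad p_N\ge a_N\ \text{ if }V\ge13N. \tag{2.10}$$

## III. Self-Reduction Time

We first take $\gamma=0$, which shows why noise is needed for a general long-time law. We then take $\gamma>0$.

### A. Large hopping amplitude $k$

Let $\gamma=0$, $P_0\le1/3$ and $\Omega=\sqrt{k^2+h^2}$. Start from any Ising configuration, or just after any reduction. For both evolutions and every $N$,

$$\tau_N\le t_*\equiv\frac1\Omega\arcsin\frac{\Omega\sqrt{P_0}}k\qquad\text{if}\quad k\ge k_*\equiv h\sqrt{\frac{P_0}{1-P_0}}. \tag{3.1}$$

To prove this, follow one tubulin with $z(0)=1$; the other sign is symmetric. In the exact evolution,

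$$\dot z=-2ky,\qquad\dot y=2kz-2m,\qquad m=\langle\hat hX\rangle,$$

where $\hat h=g_i+\sum_jK_{|i-j|}Z_j$. The operators $\hat hX/h$, $Y$ and $Z$ anticommute and have norm at most one. Hence $|m|\le h\zeta$, with $\zeta=\sqrt{1-y^2-z^2}$. The same relations hold for Eq. (2.4), with $m=h_ix$.

For $r=\sqrt{(1-z)/2}$ they give

$$\dot r^2=k^2(1-r^2)-\frac{k^2\zeta^2}{4r^2},\qquad r\ddot r=-k^2r^2-km+\frac{k^2\zeta^2}{4r^2}\ge-\Omega^2r^2.$$

The Wronskian $\dot r\sin\Omega t-\Omega r\cos\Omega t$ therefore does not decrease. Since $r(0)=0$ and $\dot r(0^+)=k$,

$$\frac k\Omega\sin\Omega t\le r(t)\le\sin kt\qquad(0\le\Omega t\le\pi/2). \tag{3.2}$$

At $t_*$ the lower bound gives $r^2\ge P_0$. As $kt_*\le\frac\pi2\sqrt{P_0}$, the upper bound gives $r^2<0.63<1-P_0$. Thus the whole reduced cluster is active again at $t_*$, unless another reduction has come first. This proves Eq. (3.1).

For $P_0=0.3$ we get $k_*=0.077V_0$. This is close to the value $k_a\simeq0.07V_0$ at which HMS observed the synchronized motion to end.

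### B. Small hopping amplitude $k$

For the variational evolution with $\gamma=0$, LR and $N\ge2$, every initial state gives

$$\tau_N=\infty\qquad\text{if}\quad k<P_0^2K_0/3. \tag{3.3}$$

We first show that each reduction has an outcome which lowers the energy. A spanning tree of a cluster of $n$ sites has at least $n/2$ bonds and degree at most six. Its bonds can be properly colored with six colors, so it contains at least $n/12$ disjoint bonds.

Let $\pi_i(s)\ge P_0$ be the Born probabilities of $s=\pm1$. On each of these disjoint bonds choose trial signs with the distribution

$$\pi_i(s)\pi_j(s')+P_0^2\,ss'\,{\rm sgn}K_{|i-j|}.$$

Choose the other signs with distribution $\pi_i$, all these choices being independent. Every mean spin is unchanged. Each selected bond lowers the mean energy by at least $4P_0^2K_0$, while the hopping energy rises by at most $kn$ in total. Some outcome therefore lowers $\langle H\rangle$ by at least $N(P_0^2K_0/3-k)$. Under LR this outcome has probability at least $P_0^V$.

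The energy is bounded and is conserved between reductions. So there is an $\ell$ such that $\ell$ lowering outcomes cannot occur in a row. The probability of $j\ell$ or more reductions is then at most $(1-P_0^{V\ell})^j$. Only finitely many occur, which proves Eq. (3.3).

The threshold, $7\times10^{-5}V_0$ for $P_0=0.3$, lies below the range simulated by HMS. Still, it rules out an exponential law for the limit (2.6) at all sufficiently small $k$.

The *first* reduction does obey an exponential bound, for every $k$. Take the random complex start (RCS), by which we mean the distribution $\mu$. Since $|\dot z_i|\le2k$, entering $\mathcal R$ during a step $\Delta t$ requires starting outside $\mathcal R$ but inside the corresponding set for the zone $p+2k\Delta t$. Using the invariance of $\mu$ and Eq. (2.8), and letting $\Delta t\to0$, we obtain

$${\rm Prob}(\text{reduction by time }t)\le\left(1+\frac{2kVt}p\right)p_N. \tag{3.4}$$

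### C. Arbitrary $k$: variational evolution

For $\gamma>0$, every $k\ge0$ and every initial state,

$$\boxed{\,V^{-CV/N}\le\gamma\,\tau_N\,p_N\le1+2\ln5V\,} \tag{3.5}$$

where $C$ depends only on $k/\gamma$ and $P_0$. With Eq. (2.10) this gives the exponential law

$$\lim_{N\to\infty}\frac{\ln(\gamma\tau_N)}N=c\qquad\text{if}\quad V\ge13N,\quad V\ln V=o(N^2). \tag{3.6}$$

The exponent is independent of $k$, of $\gamma$, of the Coulomb couplings and of the choice of LR or GR. We prove Eq. (3.5) in five steps.

**(i) Approach to equilibrium.** On a compact $n$-dimensional manifold with Ricci curvature at least 1 and normalized volume $\mu$, the entropy-energy inequality [13] states that

$$\int\phi^2\ln\phi^2\,d\mu\le\frac n2\ln\left(1+\frac4n\int|\nabla\phi|^2d\mu\right)\qquad\text{if }\|\phi\|_2=1.$$

It applies to $(S^2)^V$ with $n=2V$. Let $f_t$ be the density of the free evolution, and put $\phi=f_t/\|f_t\|_2$ and $W=\ln\|f_t\|_2^2$. Jensen's inequality gives $\int\phi^2\ln\phi^2d\mu\ge W$. The divergence-free flow does not change $W$, so

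$$\dot W=-2\gamma\int|\nabla\phi|^2d\mu\le-\gamma V(e^{W/V}-1).$$

Integration yields $\|f_t\|_2^2\le(1-e^{-\gamma t})^{-V}$ for any initial state. In particular,

$$\|f_{T_0}\|_2^2\le5/4,\qquad T_0\equiv\gamma^{-1}\ln5V. \tag{3.7}$$

**(ii) Upper bound.** The Laplacian has gap 2, so the variance of a density decays at least as $e^{-4\gamma t}$. A function $f$ vanishing on $\mathcal R$ has variance at least $p_N\|f\|_2^2$. Removing the mass in $\mathcal R$ and evolving for $\Delta t$ thus multiplies $\|f\|_2^2$ by at most $1-p_N(1-e^{-4\gamma\Delta t})$.

Iterate this and let $\Delta t\to0$. The probability of avoiding $\mathcal R$ until $T_0+t$ is then at most $\sqrt{5/4}\,e^{-2\gamma p_Nt}$. This is below $1/2$ at $t=1/(2\gamma p_N)$, and Eq. (2.7) gives the upper bound.

**(iii) Rarity of clusters in equilibrium.** In the free evolution $z_i$ has a drift of size at most $2(k+\gamma)$. Its martingale part has variance at most $2\gamma t$. Put

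$$\delta=\frac{p^2}{16(k+\gamma)V^3}.$$

By Kolmogorov's inequality and a union bound, with probability at least $1/2$ no $z_i$ moves by more than $p/V$ during a time $\delta$.

So a visit to $\mathcal R$ is followed, with probability at least $1/2$, by a stay of length $\delta$ in the corresponding set for the zone $p(1+1/V)$. By Eq. (2.8) that set has measure at most $e\,p_N$. Comparing with the mean time spent in it during $[0,t+\delta]$, we find

$${\rm Prob}_\mu(\text{visit to }\mathcal R\text{ by time }t)\le2e\,(1+t/\delta)\,p_N. \tag{3.8}$$

**(iv) Escape from repeated reductions.** A reduction drives the system far from equilibrium, and Sect. III A shows that it can trigger the next one. We must show that such a sequence gets interrupted.

Divide the labels alternately into $N-1$ ordinary sites and 13 *gates*. There are at most $13V/N$ gates. By property (a), no reduction occurs while all gates are inactive.

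For each gate put $u=z^2-\theta(t)$, with $\theta(t)=\min(\gamma t-1,\,p^2)$. On functions of $z$ the free generator is $\mathcal L=-2ky\,\partial_z+\gamma\,\partial_z(1-z^2)\partial_z$. Whatever the neighbors do,

$$(\partial_t+\mathcal L)u\ge\gamma-6\gamma z^2-4k|z|\ge-\beta z^2,\qquad\beta\equiv6\gamma+4k^2/\gamma.$$

For $u>0$ we use $1-z^2\ge1-p^2-u$ and complete the square:

$$(\partial_t+\mathcal L)u^3\ge3uz^2\left[8\gamma(1-p^2)-(\beta+8\gamma)u\right]\ge-\kappa u^3,\qquad\kappa\equiv\frac{3(\beta+8\gamma)^2}{32\gamma(1-p^2)}.$$

Let $\Phi$ be the product of $u^3$ over the gates, stopped when a factor reaches zero. The noises at different sites are independent, and reductions can only increase $\Phi$. Hence $e^{13\kappa tV/N}\Phi$ is a submartingale.

Put $T=2/\gamma+T_0$, and let $\mathcal E$ be the event that $\Phi$ stays positive until $T$. Since $\Phi(0)\ge1$ and $\Phi(T)\le1$, every initial state gives

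$${\rm Prob}(\mathcal E)\ge q\equiv e^{-13\kappa TV/N}.$$

On $\mathcal E$ the gates are inactive during $[2/\gamma,T]$. The process then agrees, until its next reduction, with the free evolution launched at time $2/\gamma$. By Eqs. (3.7) and (3.8) and the Schwarz inequality,

$${\rm Prob}\big(\mathcal E\text{ and a reduction in }(T,T+T_1]\big)\le\sqrt{\tfrac52e\,(1+T_1/\delta)\,p_N}.$$

Choose $T_1=\delta\max\{0,\ q^2/(28p_N)-1\}$. If $T_1>0$, the right side is at most $q/2$. The interval $(T,T+T_1]$ is thus free of reductions with probability at least $q/2$.

**(v) Lower bound.** Divide a run into successive trials. Each trial lasts a time $T$ and then continues until the next reduction, or for a further $T_1$, whichever is shorter. Given the past, its mean length is at least

$$T+\frac{qT_1}2\ge\frac{q^3\delta}{56p_N}.$$

Each reduction raises $\sum_iz_i^2\in[0,V]$ by at least $N(1-p^2)$, while $\mathcal Lz_i^2\ge-4(k+\gamma)$. By Itô's formula, the number of reductions in a trial has a uniformly bounded second moment, and its mean is at most

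$$\bar M=1+\frac{V[1+4(k+\gamma)T]}{N(1-p^2)}.$$

The strong law for martingales now gives

$$\tau_N\ge\frac{q^3\delta}{56\,\bar M\,p_N}. \tag{3.9}$$

Since $\gamma T=2+\ln5V$, this is the lower bound in Eq. (3.5).

### D. Arbitrary $k$: exact evolution

Assume $2^V\ge4V/p^2$, which holds for any realistic tube. For $\gamma>0$, every $k\ge0$, every initial state and every $N\le V$,

$$\boxed{\,\tau_N\le\frac{2\Lambda^2}\gamma\,V\,},\qquad\Lambda\equiv3+\frac{20(k+h)+4\gamma}{K_0}. \tag{3.10}$$

We show that the free evolution makes all tubulins active at once. This requires the decay of $\mathbb E z_i^2$, so we work with two copies of the state.

**(i) Two copies.** Put $\rho=\mathbb E\,(|\psi\rangle\langle\psi|)^{\otimes2}$, and use the Hilbert–Schmidt inner product on two-copy operators. For Hermitian $G$ define

$$\mathcal D_G=-i[G\otimes1+1\otimes G,\ \cdot\ ].$$

This map is anti-Hermitian, and its norm is at most four times the operator norm of $G$. Averaging over the noise gives

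$$\dot\rho=(A-\gamma S)\rho,\qquad A=\mathcal D_H,\qquad S=-\tfrac14\sum_i\left(\mathcal D_{X_i}^2+\mathcal D_{Y_i}^2+\mathcal D_{Z_i}^2\right). \tag{3.11}$$

Under rotations of site $i$, two-copy operators carry spin $j_i=0,1$ or 2, and $S=\sum_ij_i(j_i+1)$. The spin-zero space at site $i$ is spanned by the identity and the swap $F_i$ of the two copies. Let $\Pi$ project onto the space where all $j_i=0$. Then $S\ge2(1-\Pi)$.

Both $A$ and $S$ annihilate $1$ and $F=\prod_iF_i$. The component of $\rho$ in their span is $\rho_\infty=(1+F)/[2^V(2^V+1)]$. Thus $f=\rho-\rho_\infty$ obeys Eq. (3.11), is orthogonal to $1$ and $F$, and has $\|f\|\le1$.

For a bond $b=\{i,j\}$ with coupling $K_b$, put $A_b=-K_b\mathcal D_{Z_iZ_j}$. If $\phi=\Pi\phi$, the single-site terms of $H$ annihilate $\phi$, and $A_b\phi$ has spin 1 at $i$ and $j$ and spin 0 elsewhere. Therefore

$$\Pi A\Pi=0,\qquad SA\Pi=4A\Pi,\qquad Q\equiv\Pi A^\dagger A\Pi=\sum_bQ_b, \tag{3.12}$$

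where $Q_b=\Pi A_b^\dagger A_b\Pi$.

**(ii) Gap of $Q$.** If a Pauli string $O$ anticommutes with $G=Z_iZ_j$, then

$$-\mathcal D_G^2(O\otimes O)=8(O\otimes O-O'\otimes O'),\qquad O'=-iGO.$$

If it commutes, the result is zero. Let $e_{00},e_{10},e_{01},e_{11}$ be the averages of $O\otimes O$ over two-site strings with the indicated support. Counting the anticommuting strings gives

$$Q_be_{00}=0,\qquad Q_be_{10}=\tfrac{16}3K_b^2(e_{10}-e_{11}),\qquad Q_be_{11}=\tfrac{16}9K_b^2(2e_{11}-e_{10}-e_{01}),$$

and likewise for $e_{01}$. The eigenvalues of $Q_b/K_b^2$ are $0,0,16/3,80/9$. The kernel is spanned by $1$ and $F_iF_j$. Let $\Pi_b$ be the orthogonal projector onto this span on the two sites.

Along the path of property (c), the known random-circuit bound [10] reads

$$\sum_{b\in{\rm path}}(1-\Pi_b)\ge\tfrac15\qquad\text{on the complement of }1,F. \tag{3.13}$$

We recall the reason. If some $j_i\neq0$, the left side is at least 1. On the range of $\Pi$, use as a basis the words with letters $1$ or $F_i$, and note that $\Pi_bF_i=\frac25(1+F_iF_j)$. A word with $d$ domain walls is mapped to $d$ times itself, minus $2/5$ times a sum of $2d$ words with at most $d$ walls. The matrix is block triangular in $d$. Gershgorin's theorem bounds the eigenvalues of block $d$ below by $d/5$, and the block $d=0$ consists of $1$ and $F$.

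It follows that, on the range of $\Pi$ and orthogonally to $1$ and $F$,

$$Q\ge\tfrac{16}{15}K_0^2\ge K_0^2. \tag{3.14}$$

**(iii) A bound independent of $V$.** For $\phi=\Pi\phi$ we claim that

$$\|A^2\phi\|\le3\|Q\phi\|+20(k+h)\|A\phi\|. \tag{3.15}$$

Split $A^2\phi$ into orthogonal parts according to the set $\Sigma=\{i:j_i\ne0\}$. The part with $\Sigma$ empty is $-Q\phi$.

The parts with $1\le|\Sigma|\le3$ come from $\mathcal D_{H_b}A_b\phi$, where $H_b$ collects the terms of $H$ touching $b$. By Eq. (2.2), $\|\mathcal D_{H_b}\|\le8(k+h)$. A given $\Sigma$ receives contributions from at most six bonds $b$:

- If $|\Sigma|=1$, then $b$ contains $\Sigma$, which allows six bonds.
- If $|\Sigma|=2$, then $b$ equals $\Sigma$ or joins one of its sites to a common neighbor. By property (b) this allows five.
- If $|\Sigma|=3$, then $b$ lies in $\Sigma$, which allows three.

The squared norm of these parts is therefore at most

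$$6\cdot64(k+h)^2\sum_b\|A_b\phi\|^2=384(k+h)^2\|A\phi\|^2.$$

The parts with $|\Sigma|=4$ come from ordered pairs of disjoint bonds, at most six pairs for each $\Sigma$. For such a pair, $\|A_{b'}A_b\phi\|^2=\langle Q_b\phi,Q_{b'}\phi\rangle$. A bond touches at most ten others, so

$$\sum_{b\cap b'=\emptyset}\langle Q_b\phi,Q_{b'}\phi\rangle\le\|Q\phi\|^2+9\sum_b\|Q_b\phi\|^2\le\|Q\phi\|^2+80K_{13}^2\|A\phi\|^2.$$

Adding the three contributions and using $480K_{13}^2<16h^2$, we get $\|A^2\phi\|^2\le7\|Q\phi\|^2+400(k+h)^2\|A\phi\|^2$. This implies Eq. (3.15).

**(iv) Decay.** Following the strategy of Ref. [8], put

$$u=\Pi f,\qquad v=f-u,\qquad w=AQ^{-1}u.$$

Then $\Pi w=0$, $Sw=4w$ and $\langle w,Au\rangle=\|u\|^2$. Equations (3.14) and (3.15) give

$$\|w\|\le\|u\|/K_0,\qquad\|Aw\|+4\gamma\|w\|\le\Lambda\|u\|.$$

Also $\dot w=-(A\Pi)Q^{-1}(A\Pi)^\dagger v$ is minus the orthogonal projection of $v$ onto the range of $A\Pi$. Hence

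$$\frac d{dt}{\rm Re}\langle w,f\rangle\ge\|u\|^2-\Lambda\|u\|\|v\|-\|v\|^2,\qquad\frac d{dt}\|f\|^2\le-4\gamma\|v\|^2.$$

With $\eta=4\gamma/(3+\Lambda^2)$, the quantity $U=\|f\|^2-2\eta\,{\rm Re}\langle w,f\rangle$ thus obeys $\dot U\le-\eta\|f\|^2$. Moreover,

$$\big|U-\|f\|^2\big|\le\eta\|f\|^2/K_0\le\|f\|^2/\Lambda.$$

Since $\Lambda>1000$, we conclude that

$$\|f(t)\|\le2\exp\left(-\frac{3\gamma t}{2\Lambda^2}\right). \tag{3.16}$$

**(v) Reduction.** The operator $Z_i\otimes Z_i$ has Hilbert–Schmidt norm $2^V$, and its expectation in $\rho_\infty$ is $1/(2^V+1)$. At $t=V\Lambda^2/\gamma$, therefore,

$$\mathbb E z_i^2\le2^{-V}+2^{V+1}e^{-3V/2}\le2^{1-V}.$$

The probability that some tubulin is inactive at this time is at most $2^{1-V}V/p^2\le1/2$. So a reduction occurs by then with probability at least $1/2$. Equation (2.7) proves Eq. (3.10).

**Dephasing noise.** The exponential law also fails if only $\xi_i^z$ is kept in Eq. (2.3). For fixed $k,\gamma>0$ one has, uniformly in $N$,

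$$\tau_N=O(V^6). \tag{3.17}$$

We use Wei's theorem [14]: a generator $B$ of a contraction semigroup on a Hilbert space obeys $\|e^{tB}\|\le e^{\pi/2-\Psi t}$, where $\Psi$ is the infimum of $\|(B-i\omega)f\|$ over real $\omega$ and unit vectors $f$.

Take $B=A+\frac\gamma4\sum_i\mathcal D_{Z_i}^2$ on the complement of $1$ and $F$. Suppose $\|(B-i\omega)f\|=\nu\le1$ for a unit vector $f$. The real part of $\langle f,(B-i\omega)f\rangle$ gives $\sum_i\|\mathcal D_{Z_i}f\|^2=O(\nu)$. It follows that $\|(A-i\omega)f\|=O(\sqrt{V\nu})$. Also $\|A-i\omega\|=O(V)$.

Now $[\mathcal D_G,\mathcal D_{G'}]=\mathcal D_{-i[G,G']}$. So for $G$ of norm $O(1)$,

$$\|\mathcal D_{i[H,G]}f\|=O(V)\left(\|\mathcal D_Gf\|+\sqrt\nu\right).$$

From $[H,Z_i]\propto Y_i$ and $[Y_i,Z_i]\propto X_i$ we get $\|\mathcal D_Gf\|=O(V\sqrt\nu)$ for single-site Pauli matrices. Commuting $[H,X_i]$ with these gives $O(V^2\sqrt\nu)$ for every Pauli string on a bond $b$. The common kernel of these $\mathcal D_G$ is the range of $\Pi_b$, so $\|(1-\Pi_b)f\|^2=O(V^4\nu)$.

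Equation (3.13) then forces $1/\Psi=O(V^5)$, and the argument of step (v) gives Eq. (3.17).

### E. Estimation of the cluster size

A cluster of size $N$ needs at least $N$ active tubulins. For $N>pV$ the Chernoff bound gives

$$p_N\le e^{-I},\qquad I=N\ln\frac N{pV}+(V-N)\ln\frac{V-N}{(1-p)V}. \tag{3.18}$$

Combined with Eq. (3.4), this yields sufficient cluster sizes for the original isolated model without any extrapolation. They are listed in Table 1.

| $L$ | $V$ | $N$ | $I$ |
|---|---|---|---|
| 50 | 650 | 380 | 44.9 |
| 100 | 1300 | 690 | 45.2 |
| 200 | 2600 | 1280 | 45.3 |

Table 1. Cluster sizes for which the variational evolution from RCS has no reduction in $10^{-1}$ sec with probability above 0.99. Here $\gamma=0$, $P_0=0.3$, $k\le0.1V_0$ and $\epsilon\ge1$, so that $2kt/p\le1.1\times10^{14}$.

To compare the two evolutions, take $k=0.01V_0$, $P_0=0.3$ and $\epsilon=10$. Let $1/(2\gamma)=10^{-13}$ sec, the scale discussed in Ref. [2]. Then $\Lambda\simeq1162$, and the exact evolution obeys

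$$\tau_N<5.5\times10^{-7}\,V\ {\rm sec}. \tag{3.19}$$

This is below $10^{-2}$ sec for every $N$ and every $L\le1000$, and below $10^{-3}$ sec for $L=100$.

For $L=100$ and $N=1000$, Eq. (3.18) gives $I>367$. By Eq. (3.8), the variational evolution from RCS with the same noise has no reduction for $10^{130}$ sec, with probability above 0.99.

## IV. Conclusion and Discussion

With noise of any fixed strength, the exponential law proposed by HMS holds for the variational evolution in the regime of Eq. (3.6), and it holds for all $k$. Its exponent is that of site percolation on the tube at density $1-2P_0$. In the exact evolution with the same noise, $\tau_N$ grows at most linearly with the size of the tube.

The difference has a simple origin. In a product state every Bloch vector has unit length, so a tubulin lies outside the reset zone a finite fraction of the time, and a large active cluster is a rare coincidence. Entanglement shrinks the Bloch vectors and brings all tubulins into the zone together. In the noisy model, the exponential amplification from Coulomb time scales to $10^{-1}$ sec is therefore an effect of the factorized approximation.

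Some questions remain open. We have characterized $c$ but not evaluated it, and the lower bound (3.9) is useful only asymptotically. The bound (3.10) diverges as $\gamma\to0$, so it does not settle the exact evolution of a perfectly isolated tube with $k<k_*$. Nor does it exclude a long $\tau_N$ caused by very weak noise. Finally, we have extended the reset zone to entangled states through the occupation probabilities. A rule based on another measure of superposition would need its own analysis.
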